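# A short proof that the pluripotential-theoretic stability threshold equals δ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia defined a stability threshold $\delta_{\rm pp}$ of a polarized manifold in terms of singularities of quasi-plurisubharmonic functions. He proved that $\delta_{\rm pp}\ge\delta$, with equality for anticanonically polarized Fano manifolds with $\delta<\frac{n+1}{n}$. We give a short proof that $\delta_{\rm pp}=\delta$ for every polarized manifold. It uses no geodesic rays, test configurations, non-Archimedean geometry or minimal model program.

## 1. Introduction

Let $X$ be a complex projective manifold of dimension $n$, let $L$ be an ample line bundle, and let $\omega\in c_1(L)$ be a Kähler form. Put $V=(L^n)$, $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\omega_u=\omega+dd^cu$. Products of currents are non-pluripolar.

A *model* is a projective birational morphism $\pi:Y\to X$ with $Y$ smooth. We omit $\pi^*$ from the notation. For a prime divisor $E$ on a model, put
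$$A(E)=1+\operatorname{ord}_EK_{Y/X},\qquad S(E)=\frac1V\int_0^\infty\operatorname{vol}(L-tE)\,dt .$$
The stability threshold [FO, BlJ] is $\delta=\inf_E A(E)/S(E)$.

For an $\omega$-psh function $u$, let $\nu_E(u)$ be its generic Lelong number along $E$. Put $\operatorname{Div}_Yu=\sum_{E\subset Y}\nu_E(u)E$. By Siu's theorem this sum is countable and converges in $N^1(Y)_{\mathbb R}$. Xia's entropy is
$$\operatorname{Ent}(u)=\frac nV\liminf_Y\ \big\langle (L-\operatorname{Div}_Yu)^{n-1}\big\rangle\cdot\big(K_{Y/X}+\operatorname{red}\operatorname{Div}_Yu\big)\in[0,\infty].$$
Here $\langle\cdot\rangle$ is the movable intersection product, and $\operatorname{red}$ replaces each nonzero coefficient by $1$.

Given a function $a\ge0$ on the set of prime divisors over $X$, put
$$U(a)=\sup\{\varphi\in\operatorname{PSH}(X,\omega):\ \varphi\le0,\ \ \nu_E(\varphi)\ge a(E)\text{ for all }E\}.$$
We call these $\varphi$ the *competitors* for $U(a)$. If there are none, $U(a)\equiv-\infty$.

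Let $\psi$ be an $\omega$-psh function with a nonzero Lelong number at some point. Set
$$\psi^+_\tau=U\big(E\mapsto\tau\,\nu_E(\psi)\big),\qquad T=\sup\{\tau\ge0:\psi^+_\tau\not\equiv-\infty\}\in[1,\infty),$$
and
$$H(\psi)=\int_0^T\operatorname{Ent}(\psi_\tau^+)\,d\tau,\qquad 
\tilde J(\psi)=\frac nV\int_0^T\Big(\int_X\omega\wedge\omega_{\psi^+_\tau}^{n-1}-\int_X\omega_{\psi^+_\tau}^n\Big)d\tau .$$
Xia's threshold [X] is
$$\delta_{\rm pp}=\inf_\psi H(\psi)/\tilde J(\psi).$$
We check in §2 that this description of $\psi_\tau^+$ agrees with his. He integrates over $\mathbb R$, but his integrands vanish outside $[0,T]$. Rescaling $\psi$ does not change the quotient, so one may equally allow quasi-psh $\psi$.

**Theorem.** *For every polarized manifold $(X,L)$, we have $\delta_{\rm pp}=\delta$.*

### Previous results

The main theorem of [X], Theorem 1.1, states that $\delta_{\rm pp}\ge\delta$, and that equality holds if $X$ is Fano, $L=-K_X$ and $\delta<\frac{n+1}n$. I know of no stronger result and no other proof.

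Xia's proof of the inequality passes through geodesic rays and the Berkovich analytification. It uses Boucksom and Jonsson's formula for $\delta$ in terms of non-Archimedean entropy [BoJ], the differentiability of the non-Archimedean energy, the theory of $\mathscr I$-model potentials [DX], and a slope formula for $I-J$. His proof of the equality uses the existence theory for divisors computing $\delta$ [BLZ, LXZ], their extraction by the minimal model program [BCHM], and a computation of Donaldson–Futaki invariants.

### What is new

We remove the hypotheses from the equality, and we replace both halves of the proof by direct arguments.

* **$\delta_{\rm pp}\ge\delta$ (§3).** The convexity of $\tau\mapsto\nu_E(\psi_\tau^+)$ gives a coefficientwise lower bound for the divisor $K_{Y/X}+\operatorname{red}\operatorname{Div}_Y\psi^+_\tau$. We intersect this bound with the movable class and integrate in $\tau$.
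* **$\delta_{\rm pp}\le\delta$ (§4).** A weighted blow-up shows that $\delta$ is an infimum over divisors centred at closed points. For each such divisor $E$, a local gluing argument gives a $\psi$ whose quotient is exactly $A(E)/S(E)$. No minimizer and no finite generation are needed.

Two ingredients have antecedents, and both are proved in full here. Lemma 2(b) is a form of the volume formula in [X, §5], and our proof uses contact sets in the spirit of [DDL1, DDL2]. Inequality (4) is a variant of Darvas and Zhang's estimate for expected Lelong numbers [DZ, Proposition 4.5]; compare [FO, Lemma 2.2].

## 2. Envelopes and their masses

### Standard facts

We use basic Bedford–Taylor theory [BT] and the basic theory of Lelong numbers, including the theorems of Siu and Skoda [D]. We also use two standard facts about a class $\alpha\in N^1(Y)_{\mathbb R}$.

**(A) Volumes** ([La], [BFJ, Theorem A]). The volume is continuous, is positive exactly on the big cone, and does not decrease when a pseudoeffective class is added. The function $\operatorname{vol}^{1/n}$ is homogeneous and concave on the pseudoeffective cone. On the big cone, $\operatorname{vol}$ is $C^1$ with differential $n\langle\alpha^{n-1}\rangle$. Hence, for $\alpha$ big and $\beta$ pseudoeffective,
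$$\langle\alpha^{n-1}\rangle\cdot\alpha=\operatorname{vol}(\alpha),\qquad \langle\alpha^{n-1}\rangle\cdot\beta\ge\operatorname{vol}(\alpha)^{1-\frac1n}\operatorname{vol}(\beta)^{\frac1n}\ge0. \tag{1}$$

**(B) Currents** ([BEGZ, §1]; see also [WN, §2]). Let $\Theta$ be a closed positive current in $\alpha$. Then $\int\Theta^n\le\operatorname{vol}(\alpha)$. If $\alpha$ is big, then also $\int\omega\wedge\Theta^{n-1}\le\langle\alpha^{n-1}\rangle\cdot L$. If moreover $\Theta$ has minimal singularities, then $\int\Theta^n=\operatorname{vol}(\alpha)$, the current $\Theta^{n-1}$ represents $\langle\alpha^{n-1}\rangle$, and $\Theta$ has locally bounded potentials on a dense Zariski open set.

### Envelopes

By Siu's theorem, the condition $\nu_E(\varphi)\ge c$ means $\omega_\varphi\ge c[E]$ on a model containing $E$. It is preserved under maxima and $L^1$ limits. So by Choquet's lemma, if $U(a)\not\equiv-\infty$, then $U(a)$ is itself a competitor and has supremum $0$.

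For a finite set $I$ of divisors, let $a_I$ equal $a$ on $I$ and $0$ elsewhere. Then
$$U(a)=\inf_IU(a_I)=\lim_{j\to\infty} U(a_{I_j})\quad\text{for some finite sets } I_1\subset I_2\subset\cdots. \tag{2}$$
The second equality holds because an infimum of upper semicontinuous functions on $X$ is the infimum of a countable subfamily (Lindelöf). In the first, $\le$ is clear. Conversely, if no $U(a_I)$ is identically $-\infty$, the decreasing limit is $\omega$-psh with supremum $0$. It lies below every $U(a_I)$, so it is a competitor for $U(a)$.

For an effective $\mathbb R$-divisor $D$ on a model, with finitely many components, let $U(D)$ be the envelope defined by its coefficients. The map $\varphi\mapsto\omega_\varphi-[D]$ sends the competitors for $U(D)$ onto the closed positive currents in the class $L-D$. In particular, $U(D)\not\equiv-\infty$ exactly when $L-D$ is pseudoeffective.

In [X], $\psi_\tau^+$ is defined as the infimum in (2), and $T$ as the supremum of the $\tau$ for which all the classes $L-\tau\operatorname{Div}_Y\psi$ are pseudoeffective. So the definitions agree.

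**Lemma 1.** *Let $D$ be as above, with $L-D$ big, and let $u=U(D)$. Then $u$ is locally bounded on a dense Zariski open set, $\int\omega_u^n=\operatorname{vol}(L-D)$, and on $Y$ the current $\omega_u^{n-1}$ represents $\langle(L-D)^{n-1}\rangle$. Moreover, $\omega_u^n$ is carried by $\{u=0\}$.*

*Proof.* Since $u$ is the largest competitor, $\omega_u-[D]$ has minimal singularities in $L-D$. It has the same non-pluripolar products as $\omega_u$. So (B) gives everything except the last assertion.

That assertion is the usual balayage argument. Let $\Omega\subset X\setminus\pi(\operatorname{Supp}D)$ be a dense Zariski open set on which $u$ is locally bounded. Each point of $\Omega\cap\{u<0\}$ lies in a small ball $B\Subset\Omega$ near which $\omega=dd^c\rho$ with $u+\rho\le0\le\rho$. By [BT, Proposition 9.1], we can modify $u$ inside $B$ to obtain an $\omega$-psh function $u'\ge u$ with $\omega_{u'}^n=0$ on $B$. The maximum principle gives $u'+\rho\le0$ on $B$, so $u'$ is a competitor. Hence $u'=u$, and $\omega_u^n=0$ on $B$. ∎

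**Lemma 2.** *Let $u$ be $\omega$-psh and put $P_Y=L-\operatorname{Div}_Yu$.*

*(a) $P_Y$ is pseudoeffective and $\int\omega_u^n\le\operatorname{vol}(P_Y)$. If $P_Y$ is big, then $\int\omega\wedge\omega_u^{n-1}\le\langle P_Y^{n-1}\rangle\cdot L$.*

*(b) If $u=U(a)$ for some $a$, then $\lim_Y\operatorname{vol}(P_Y)=\int\omega_u^n$.*

*Proof.* (a) Apply (B) to $\omega_u-[D]$, where $D$ is a finite partial sum of $\operatorname{Div}_Yu$. Then pass to the limit using (A).

(b) Let $m=\limsup_Y\operatorname{vol}(P_Y)$. By (a), it suffices to prove $\int\omega_u^n\ge m$, and we may assume $m>0$. Let $u_j=U(a_{I_j})$ decrease to $u$, as in (2). On every model containing the divisors in $I_j$ we have $\sum_{E\in I_j}a(E)E\le\operatorname{Div}_Yu$. So Lemma 1 applies to $u_j$. It shows that $\omega_{u_j}^n$ has mass at least $m$ on the compact set $K_j=\{u_j=0\}$. These sets decrease to $K=\{u=0\}$.

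Put $v_j=\max(u_j,-1)$ and $v=\max(u,-1)$. For $j\ge i$,
$$\omega_{v_j}^n(K_i)\ge\omega_{v_j}^n(K_j)=\omega_{u_j}^n(K_j)\ge m .$$
The $v_j$ are bounded and decrease to $v$, so $\omega_{v_j}^n\to\omega_v^n$ weakly [BT]. Since $K_i$ is compact, $\omega_v^n(K_i)\ge m$. Letting $i\to\infty$ gives $\omega_u^n(K)=\omega_v^n(K)\ge m$. ∎

## 3. Proof that $\delta_{\rm pp}\ge\delta$

Fix $\psi$. For $0\le\tau<T$ and a model $Y$, write
$$u_\tau=\psi_\tau^+,\qquad N_\tau=\operatorname{Div}_Yu_\tau,\qquad P_\tau=L-N_\tau,$$
$$f(\tau)=\int_X\omega_{u_\tau}^n,\qquad g(\tau)=\int_X\omega\wedge\omega_{u_\tau}^{n-1}.$$

For $\theta\in[0,1]$, the function $\theta u_s+(1-\theta)u_t$ is a competitor for $u_{\theta s+(1-\theta)t}$. Hence **$\tau\mapsto\nu_E(u_\tau)$ is convex for every $E$**. It vanishes at $\tau=0$.

By (A) and Lemma 2(b), it follows that $f^{1/n}=\lim_Y\operatorname{vol}(P_\tau)^{1/n}$ is concave. We have $f(0)=V$. For $\tau>0$ we have $f(\tau)<V$. Indeed, let $E_x$ be the divisor obtained by blowing up a point $x$ where $\psi$ has positive Lelong number. Then Lemma 2(a) gives $f(\tau)\le\operatorname{vol}(L-sE_x)=V-s^n$ for small $s>0$.

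Thus $f$ is positive, decreasing and continuous on $[0,T)$, and locally Lipschitz on $(0,T)$. Put
$$\sigma=\frac1V\int_0^Tf(\tau)\,d\tau\in(0,T). \tag{3}$$

**Step 1.** *For every prime divisor $E$ over $X$,*
$$\nu_E(u_\sigma)\le S(E). \tag{4}$$

We may assume $\nu_E(u_\sigma)>0$. A supporting line at $\sigma$ of the convex function $\nu_E(u_\tau)$ then has the form $c(\tau-b)$, with $c>0$ and $0\le b<\sigma$. By Lemma 2(a), $\operatorname{vol}(L-c(\tau-b)E)\ge f(\tau)$ for $b\le\tau<T$. Since $f\le V$,
$$S(E)\ge\frac cV\int_b^Tf(\tau)\,d\tau\ge c(\sigma-b)=\nu_E(u_\sigma).$$

**Step 2.** *If $f$ is differentiable at $\tau\in(0,T)\setminus\{\sigma\}$, then*
$$V\operatorname{Ent}(u_\tau)\ge\delta\,\Big(n\big(g(\tau)-f(\tau)\big)+(\tau-\sigma)f'(\tau)\Big). \tag{5}$$

Choose $t\in(0,T)$ so that $\tau$ lies strictly between $t$ and $\sigma$, and put $\lambda=\frac{\sigma-\tau}{\tau-t}>0$. Then $(1+\lambda)\tau=\sigma+\lambda t$. Convexity and (4) give, for every $E$,
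$$\delta\big((1+\lambda)\nu_E(u_\tau)-\lambda\nu_E(u_t)\big)\le\delta\,\nu_E(u_\sigma)\le\delta S(E)\le A(E).$$
Therefore, on every model $Y$,
$$K_{Y/X}+\operatorname{red}N_\tau\ \ge\ \delta\big((1+\lambda)N_\tau-\lambda N_t\big). \tag{6}$$
Indeed, along a component $E$ of $N_\tau$ the left side has coefficient $A(E)$. Along any other prime divisor, the left side has coefficient $\ge0$ and the right side has coefficient $\le0$.

The class $P_\tau$ is big, because $\operatorname{vol}(P_\tau)\ge f(\tau)>0$. The right side of (6) has class $\delta\big(L-(1+\lambda)P_\tau+\lambda P_t\big)$. Intersect (6) with $\langle P_\tau^{n-1}\rangle$, which is nonnegative on every prime divisor. By (1) and Lemma 2(a),
$$\langle P_\tau^{n-1}\rangle\cdot(K_{Y/X}+\operatorname{red}N_\tau)\ge\delta\Big(g(\tau)-(1+\lambda)\operatorname{vol}(P_\tau)+\lambda\operatorname{vol}(P_\tau)^{1-\frac1n}\operatorname{vol}(P_t)^{\frac1n}\Big).$$
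Taking the lower limit over $Y$ and using Lemma 2(b), we get
$$\frac Vn\operatorname{Ent}(u_\tau)\ge\delta\Big(g(\tau)-f(\tau)+(\tau-\sigma)f(\tau)^{1-\frac1n}\,\frac{f(t)^{\frac1n}-f(\tau)^{\frac1n}}{t-\tau}\Big).$$
Letting $t\to\tau$ gives (5).

**Step 3.** Integration by parts and (3) give
$$\int_0^T(\tau-\sigma)f'(\tau)\,d\tau=(T-\sigma)f(T-)+\sigma V-\int_0^Tf(\tau)\,d\tau=(T-\sigma)f(T-)\ge0 .$$
Integrating (5) therefore yields $H(\psi)\ge\delta\,\tilde J(\psi)$. Hence $\delta_{\rm pp}\ge\delta$. ∎

*Remark.* The definition of $\delta_{\rm pp}$ presupposes that $\tilde J(\psi)$ is a well-defined positive number. It is: $g$ is monotone by [DDL1], and $g\ge V^{1/n}f^{1-1/n}>f$ on $(0,T)$ by the log-concavity of masses [DDL3]. Also, (5) is a pointwise bound, so the proof holds even if $H$ is read as a lower integral.

## 4. Proof that $\delta_{\rm pp}\le\delta$

**Step 1.** *The number $\delta$ is the infimum of $A(E)/S(E)$ over divisors $E$ whose centre on $X$ is a closed point.*

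For $n=1$ there is nothing to prove. Otherwise, let $E\subset Y$ be any prime divisor and let $y\in E$ be a general point. Choose local parameters at $y$ with $E=\{z_1=0\}$. Near $y$ we have $K_{Y/X}=(A(E)-1)E$.

Let $E_k$ be the exceptional divisor of the weighted blow-up of $y$ with weights $(k,1,\dots,1)$. Its centre on $X$ is the point $\pi(y)$, and
$$A(E_k)=(k+n-1)+k\,(A(E)-1)=kA(E)+n-1 .$$
On sections of multiples of $L$ we have $\operatorname{ord}_{E_k}\ge k\operatorname{ord}_E$, so $S(E_k)\ge kS(E)$. Hence
$$\limsup_{k\to\infty}\frac{A(E_k)}{S(E_k)}\le \frac{A(E)}{S(E)}.$$

From now on, fix a divisor $E$ centred at a closed point $x$. It suffices to find $\psi$ with $H(\psi)/\tilde J(\psi)=A(E)/S(E)$.

**Step 2.** *For small $\varepsilon>0$, the function $\psi=U(\varepsilon E)$ has positive Lelong number at $x$, and*
$$\psi_\tau^+=U(\tau\varepsilon E)\quad\text{for all }\tau\ge0. \tag{7}$$

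Take coordinates $z$ centred at $x$ and a potential $\rho$ of $\omega$, both defined near the closed unit ball. Let $G$ be a function on $X$ that is smooth away from $x$ and equals $\log|z|^2$ on this ball. Fix $\varepsilon>0$ such that $\varepsilon G$ is $\omega$-psh. Since $\nu_E(G)=\min_i\operatorname{ord}_E(z_i)\ge1$, we have $\psi\not\equiv-\infty$.

We claim that for every $\omega$-psh $\varphi$ and every prime divisor $F$ over $X$,
$$\nu_E(\varphi)\,\nu_F(\psi)\le\varepsilon\,\nu_F(\varphi). \tag{8}$$
We may assume $t=\nu_E(\varphi)>0$. Choose $C$ so that $(\varphi+\rho)/t-C\le\log\frac14$ on the unit ball, and set
$$\tilde\varphi=\begin{cases}\max\{(\varphi+\rho)/t-C,\ G\}&\text{on }\{|z|<1\},\\ G&\text{elsewhere.}\end{cases}$$
This function is psh on $\{|z|<1\}$ and equals $G$ outside $\{|z|<\frac12\}$. So $\varepsilon\tilde\varphi$ is $\omega$-psh, however small $t$ is. Also $\nu_E(\tilde\varphi)=\min\{1,\nu_E(G)\}=1$. Hence $\varepsilon\tilde\varphi$, minus a constant, is a competitor for $\psi$. It follows that
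$$\psi\ \ge\ \varepsilon\tilde\varphi-O(1)\ \ge\ \frac\varepsilon t\,\varphi-O(1)\quad\text{on }X,$$
which proves (8).

Taking $\varphi=\psi$ and $F=E$ in (8) gives $\nu_E(\psi)\le\varepsilon$, so $\nu_E(\psi)=\varepsilon$. Together with (8), this shows that
$$\nu_E(\varphi)\ge\tau\varepsilon\iff\nu_F(\varphi)\ge\tau\nu_F(\psi)\ \text{ for all }F .$$
This is (7).

Finally, suppose that the Lelong number of $\psi$ at $x$ were zero. By Skoda's theorem, $e^{-c\psi}$ would be integrable near $x$ for all $c>0$. Pull back to a general point of $E=\{\zeta=0\}$. Then $|\zeta|^{2(A(E)-1-c\varepsilon)}$ would be locally integrable, which is false for large $c$.

**Step 3.** *This $\psi$ satisfies $H(\psi)=A(E)/\varepsilon$ and $\tilde J(\psi)=S(E)/\varepsilon$.*

Put $h(t)=\operatorname{vol}(L-tE)$. By (7), $\varepsilon T$ is the pseudoeffective threshold of $E$. So $h(0)=V$ and $h(\varepsilon T)=0$.

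Fix $0<t<\varepsilon T$ and any model $Y$ containing $E$. Write
$$\alpha=L-tE,\qquad w=U(tE),\qquad N=\operatorname{Div}_Yw .$$
The class $\alpha$ is big, so $N$ has finitely many components by Lemma 1. If $tE\le D\le N$, then $U(D)=w$ by definition of the envelopes. Moreover $L-D$ is big, since $\operatorname{vol}(L-D)\ge\int\omega_w^n=\operatorname{vol}(\alpha)$. Lemma 1 therefore gives
$$\operatorname{vol}(L-D)=\operatorname{vol}(\alpha),\qquad\langle(L-D)^{n-1}\rangle=\langle\alpha^{n-1}\rangle\qquad(tE\le D\le N). \tag{9}$$

Let $F\ne E$ be a component of $K_{Y/X}+\operatorname{red}N$. There are two cases.

* If $F$ is a component of $N$, then $\operatorname{vol}(\alpha-sF)=\operatorname{vol}(\alpha)$ for small $s\ge0$, by (9).
* If $F$ is $\pi$-exceptional, then $\operatorname{vol}(\alpha+sF)=\operatorname{vol}(\alpha)$ for all $s\ge0$. Indeed, by Hartogs' theorem, allowing poles along $F$ produces no new sections of multiples of $L$.

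In both cases, differentiating at $s=0$ gives $\langle\alpha^{n-1}\rangle\cdot F=0$.

The coefficient of $E$ in $K_{Y/X}+\operatorname{red}N$ is $A(E)$. Using (9) with $D=N$, we obtain
$$n\,\langle(L-N)^{n-1}\rangle\cdot(K_{Y/X}+\operatorname{red}N)=nA(E)\,\langle\alpha^{n-1}\rangle\cdot E=-A(E)\,h'(t).$$
The right side does not depend on $Y$, so $\operatorname{Ent}(w)=-A(E)h'(t)/V$. By Lemma 1 and (1), we also have
$$n\Big(\int_X\omega\wedge\omega_w^{n-1}-\int_X\omega_w^n\Big)=n\,\langle\alpha^{n-1}\rangle\cdot(L-\alpha)=-t\,h'(t).$$

Now use (7), substitute $t=\varepsilon\tau$, and integrate:
$$H(\psi)=-\frac{A(E)}{\varepsilon V}\int_0^{\varepsilon T}h'(t)\,dt=\frac{A(E)}\varepsilon,\qquad 
\tilde J(\psi)=-\frac1{\varepsilon V}\int_0^{\varepsilon T}t\,h'(t)\,dt=\frac{S(E)}\varepsilon .$$
Thus $\delta_{\rm pp}\le A(E)/S(E)$. By Step 1, $\delta_{\rm pp}\le\delta$. Together with §3, this proves the Theorem. ∎

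The Theorem contains [X, Theorem 1.1]. Combined with the criterion of [FO, BlJ], it also gives Xia's corollary: a Fano manifold with $L=-K_X$ is K-semistable if and only if $\delta_{\rm pp}\ge1$, and uniformly K-stable if and only if $\delta_{\rm pp}>1$.
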